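\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Noncommutative Littlewood-Paley inequalities]
{An obstacle problem and noncommutative Littlewood-Paley inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A sequence of operators has a row square function and a column square
function. Below the exponent $2$, a noncommutative Littlewood-Paley
inequality says that the sequence can be split in two parts, one for
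each of them. Mei and Parcet \cite{MP} reached the endpoint $p=1$ for
martingale transforms and for singular integrals with Hilbert space
valued kernels. This paper gives a short common proof of their two weak
type theorems. It uses Banach's fixed point theorem and $L_2$ estimates,
and it involves no stopping time construction.

Throughout, $\M$ is a von Neumann algebra with a normal semifinite
faithful trace $\tau$. We write $\tau\{|a|>s\}$ for
$\tau(\chi_{(s,\infty)}(|a|))$ and
$\|a\|_{1,\infty}=\sup_{s>0}s\,\tau\{|a|>s\}$. The first result is
\cite[Theorem A1]{MP}.

\begin{TheoA}
Let $f=(f_k)_{k\ge1}$ be an $L_1$-bounded martingale for an increasing
filtration of $\M$, with differences $df_k=f_k-f_{k-1}$ and $f_0=0$.
Let $\xi_{km}$ be scalars with $\sum_m|\xi_{km}|^2\le1$ for every $k$.
Then the series $T_mf=\sum_k\xi_{km}df_k$ converge in measure, and we
can write $T_mf=A_m+B_m$ so that, with an absolute constant,
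\[
\Big\|\Big(\sum_mA_mA_m^*\Big)^{\frac12}\Big\|_{1,\infty}
+\Big\|\Big(\sum_mB_m^*B_m\Big)^{\frac12}\Big\|_{1,\infty}
\lesssim\sup_k\|f_k\|_1 .
\]
\end{TheoA}

For singular integrals, let $\Hs$ be a Hilbert space and let $|\cdot|$
be the $\ell_\infty$ norm on $\R^n$. Consider a bounded operator
$T:L_2(\R^n)\to L_2(\R^n;\Hs)$ such that $Tf(x)=\int k(x,y)f(y)\,dy$
for test functions $f$ and $x$ outside their support. We assume that
\begin{itemize}
\item[a)] $\|k(x,y)\|_\Hs\lesssim|x-y|^{-n}$ for $x\ne y$,
\item[b)] $\|k(x,y)-k(x,z)\|_\Hs\lesssim|y-z|^\gamma|x-y|^{-n-\gamma}$
for $|y-z|\le\frac12|x-y|$,
\end{itemize}
for some $0<\gamma\le1$. Smoothness in $x$, also assumed in \cite{MP},
will not be needed. As $L_2(\R^n)$ is separable, we may and do take
$\Hs=\ell_2$ and write $T=(T_m)_{m\ge1}$.

Let $\A=L_\infty(\R^n)\bar\otimes\M$, with the trace $\int\otimes\,\tau$.
Since $L_2(\A)$ is a Hilbert tensor product, $T=T\otimes id$ is bounded
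from $L_2(\A)$ to $L_2(\A;\ell_2)$ with the same norm. The second
result is \cite[Theorem B1]{MP}, with the quasi-norms of
$L_{1,\infty}(\A;\Hs_r)$ and $L_{1,\infty}(\A;\Hs_c)$ written in
coordinates.

\begin{TheoB}
Each $T_m$ extends from $L_1(\A)\cap L_2(\A)$ to a continuous map
$L_1(\A)\to L_{1,\infty}(\A)$. For every $f\in L_1(\A)$ we can write
$T_mf=A_m+B_m$ so that
\[
\Big\|\Big(\sum_mA_mA_m^*\Big)^{\frac12}\Big\|_{1,\infty}
+\Big\|\Big(\sum_mB_m^*B_m\Big)^{\frac12}\Big\|_{1,\infty}
\lesssim\|f\|_1 .
\]
The constant depends only on $n$, $\gamma$, $\|T\|$ and the constants
in \textup{a)} and \textup{b)}.
\end{TheoB}

The proofs in \cite{MP} use Cuculescu's projections \cite{Cu} and the
weak type $(1,1)$ of triangular truncations. In addition, Theorem A
needs Gundy's decomposition \cite{PR}, and Theorem B needs Parcet's
Calder\'on-Zygmund decomposition and pseudo-localization principle
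\cite{P}. Cadilhac \cite{C1} simplified pseudo-localization. Cadilhac,
Conde-Alonso and Parcet \cite{CCP} then removed it, by means of a
decomposition whose off-diagonal terms all lie in the bad part. The
shortest route to Theorem B known to us combines their argument with
Cadilhac's Khintchine inequality in $L_{1,\infty}$ \cite{C2}, which
supplies the row/column splitting. That route still requires
Cuculescu's projections, their dilations, and separate estimates for
the good, diagonal and off-diagonal terms. Through \cite{C2}, it also
depends on the Khintchine inequality for $p<1$ of Pisier and Ricard
\cite{PiR}.

None of these results is used here. Given $f\ge0$, a height $\lambda$
and a positive strict contraction $P$, we solve the equation
\[
u=(f+Pu-\lambda)_+ .
\]
Then $f=g+(u-Pu)$ with $0\le g\le\lambda$. The operators $u$ and $g$
commute, since they are functions of $f+Pu$, and so no off-diagonal
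terms arise. The kernel projection $e$ of $u$ has a small complement
and satisfies $e(Pu)e\le g$. If $T(id-P)$ is dominated by $P$ away from
the diagonal, this gives an $L_2$ bound for the whole of $e(Tf)e$.
Orthogonality then yields the row/column splitting. For martingales,
$P$ is an explicit combination of conditional expectations. For
singular integrals, it comes from a second fixed point argument which
involves only scalar functions on a finite set.

In the commutative case, $u$ solves an obstacle problem and is the
odometer of the divisible sandpile of Levine and Peres \cite{LP}. The
idea of using such a decomposition in place of that of Calder\'on and
Zygmund is taken from Ouyang, Spector and Stockdale \cite{OSS}; see
\cite{CJLL,O} for more general generators. These papers treat Riesz
transforms of scalar functions and exploit the identity
$RL^{1/2}=\nabla$, whose right-hand side is local. What we add is the
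operator form of the decomposition, the use of domination instead of
locality, and the construction of $P$ from $T$. The triangular formula
for $A$ and $B$ comes from Randrianantoanina \cite{R2} and from
\cite{MP}.

Section \ref{S1} contains two general lemmas and the proof of Theorem
A. Theorem B is proved in Section \ref{S2}, and the Appendix gives the
limiting arguments. The BMO estimates of \cite{MP} are independent
direct computations, and the $L_p$ estimates there follow from the two
endpoints by interpolation and duality. We do not revisit them.

\section{Martingale transforms}\label{S1}

Let $(\N,\nu)$ be a semifinite von Neumann algebra with its trace. We
use the following basic facts, for which we refer to \cite{FK}. The
measurable operators form a complete topological $*$-algebra $L_0(\N)$
for convergence in measure. Projections satisfy
$\nu(\1-\bigwedge_ie_i)\le\sum_i\nu(\1-e_i)$. If $p$ is a projection and
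$a=pa$ or $a=ap$, then
\begin{equation}\label{dist}
\nu\{|a+b|>s\}\le\nu(p)+\nu\{|b|>s\}.
\end{equation}

For a sequence $F=(F_m)$ in $L_0(\N)$, set $aFb=(aF_mb)$ and
$\|F\|_2^2=\sum_m\|F_m\|_2^2$. The sequences of finite norm form
$L_2(\N;\ell_2)$. For $t>0$ define
\[
\sigma_t(F)=\inf\big\{\|eFe\|_2:\ e\in\N\text{ a projection},\
\nu(\1-e)\le t\big\}.
\]
Recall that $\nu(cc')\ge0$ for positive $c,c'\in L_2(\N)$. Hence the
$L_2$ norm is increasing on the positive cone. Moreover, for finitely
many $b_j\in\ell_2$ and positive $c_j\in L_2(\N)$,
\begin{equation}\label{pos}
\Big\|\sum_jb_j\otimes c_j\Big\|_2^2
=\sum_{i,j}\langle b_i,b_j\rangle\,\nu(c_ic_j)
\le\Big\|\sum_j\|b_j\|\,c_j\Big\|_2^2 .
\end{equation}

\begin{lemma}[Obstacle decomposition]\label{obstacle}
Let $I$ be a finite set and $\N=\ell_\infty(I)\otimes\M$, with
$\nu(u)=\sum_{x\in I}\tau(u(x))$. Let $S:L_2(\N)\to L_2(\N;\ell_2)$ be
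bounded and linear. Suppose that a linear map $P$ on $L_2(\N)$ has the
following properties.
\begin{itemize}
\item[i)] $Pu\ge0$ and $\nu(Pu)\le\nu(u)$ whenever $u\ge0$.
\item[ii)] $P$ has norm less than $1$ for the norm
$\sum_{x\in I}\|u(x)\|_2$.
\item[iii)] $\|e\,S(u-Pu)\,e\|_2\le\kappa\|e(Pu)e\|_2$ whenever $u\ge0$
and $e$ is a projection with $eu=0$.
\end{itemize}
Then, for all $t>0$ and all positive $f\in L_1(\N)\cap L_2(\N)$,
\[
\sigma_t(Sf)\le(\|S\|+\kappa)\,t^{-1/2}\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Assume $f\neq0$ and put $\lambda=\|f\|_1/t$. A positive $v\in L_2(\M)$
is the sum of $a=(v-\lambda)_+$ and $b=\min(v,\lambda)$. Here
$ab=\lambda a$, and $a\le v^2/\lambda$ is integrable. If $v'=a'+b'$ is
another such sum, then
\[
\tau\big((a-a')(b-b')\big)
=\tau\big(a(\lambda-b')\big)+\tau\big(a'(\lambda-b)\big)\ge0,
\]
so $\|a-a'\|_2\le\|v-v'\|_2$. By i) and ii), the map
$u\mapsto(f+Pu-\lambda)_+$ is therefore a strict contraction of the
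positive cone of $L_2(\N)$, for the norm in ii). Let $u$ be its fixed
point, and consider
\[
u=(f+Pu-\lambda)_+,\qquad g=\min(f+Pu,\lambda),\qquad
e=\chi_{[0,\lambda]}(f+Pu).
\]
Functional calculus gives
\[
g+u=f+Pu,\qquad eu=0,\qquad\lambda(\1-e)\le g\le\lambda,\qquad
e(f+Pu)e\le g .
\]
Since $\nu(Pu)\le\nu(u)<\infty$, the first relation yields
$\nu(g)\le\|f\|_1$. Consequently
\[
\nu(\1-e)\le t\qquad\text{and}\qquad
\|e(Pu)e\|_2^2\le\|g\|_2^2\le\lambda\|f\|_1=t^{-1}\|f\|_1^2 .
\]
Finally, $Sf=Sg+S(u-Pu)$, so iii) gives
$\|e(Sf)e\|_2\le(\|S\|+\kappa)\|g\|_2$.
\end{proof}

The bound does not depend on how close the norm in ii) is to $1$. The
next lemma holds in any semifinite algebra $(\N,\nu)$.

\begin{lemma}[Row/column decomposition]\label{rowcol}
Let $K>0$ and let $F$ be a sequence in $L_0(\N)$ with
$\sigma_t(F)\le Kt^{-1/2}$ for all $t>0$. Then $F=A+B$, where
\[
\Big\|\Big(\sum_mA_mA_m^*\Big)^{\frac12}\Big\|_{1,\infty}\le6K
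\quad\text{and}\quad
\Big\|\Big(\sum_mB_m^*B_m\Big)^{\frac12}\Big\|_{1,\infty}\le6K .
\]
\end{lemma}

\begin{proof}
For $j\in\Z$ choose $e_j$ with $\nu(\1-e_j)\le2^{-j}$ and
$\|e_jFe_j\|_2^2\le2^{j+1}K^2$. The projections
$w_j=\bigwedge_{i\ge j}e_i$ increase with $j$ and satisfy
\begin{equation}\label{wj}
\nu(\1-w_j)\le2^{1-j},\qquad\|w_jFw_j\|_2^2\le2^{j+1}K^2 .
\end{equation}
Put $\pi_j=w_j-w_{j-1}$ and
\[
A=\sum_{j\in\Z}\pi_jFw_j,\qquad B=\sum_{j\in\Z}w_{j-1}F\pi_j .
\]
We view the terms of $A$ as rows, and those of $B$ as columns, in
$L_2(\N\bar\otimes\mathcal B(\ell_2))$, with $\N$ as the upper left
corner. The terms of $A$ are orthogonal, and for $l\in\Z$
\[
\sum_{j\le l}\|\pi_jFw_j\|_2^2\le\sum_{j\le l}\|\pi_jFw_l\|_2^2
\le\|w_lFw_l\|_2^2 .
\]
Any finite sum of terms with $j>l$ has left support under $\1-w_l$,
whose trace tends to $0$ as $l\to\infty$. So the series for $A$
converges in measure, and $\|w_lA\|_2\le\|w_lFw_l\|_2$. In the same way
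the series for $B$ converges, and $\|Bw_l\|_2\le\|w_lFw_l\|_2$. The
$j$-th terms of the two series add up to $w_jFw_j-w_{j-1}Fw_{j-1}$.
Hence $A_m+B_m=F_m$, by \eqref{wj}.

Given $s>0$, choose $l$ with $1\le2^lK/s<2$. By \eqref{dist},
Chebyshev's inequality and \eqref{wj},
\[
\nu\big\{(AA^*)^{\frac12}>s\big\}
\le\nu(\1-w_l)+s^{-2}\|w_lA\|_2^2\le\frac{2K}s+\frac{4K}s .
\]
The estimate for $(B^*B)^{1/2}$ is symmetric.
\end{proof}

\subsection{Weak type $(1,1)$ boundedness}\label{S11}

We now prove Theorem A. Let $\E_k$ be the trace preserving conditional
expectations of the filtration, let $\E_0=0$, and put
$\xi_k=(\xi_{km})_m\in\ell_2$. Fix $N\ge1$. Set $D_k=\E_k-\E_{k-1}$ for
$1\le k<N$ and $D_N=id-\E_{N-1}$. These are mutually orthogonal
projections of $L_2(\M)$, and $D_kf_N=df_k$. Define
\[
S=\sum_{k=1}^N\xi_k\otimes D_k
\qquad\text{and}\qquad
P=\sum_{k=1}^{N-1}2^{k-N}\E_k .
\]
Then $\|S\|\le1$. We apply Lemma \ref{obstacle} with $I$ a single
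point. Conditions i) and ii) hold because the coefficients of $P$ add
up to less than $1$. Since $D_k(id-P)=2^{k-N}D_k$, summation by parts
gives
\[
S(u-Pu)=\xi_N\otimes u
+\sum_{k=1}^{N-1}(\xi_k-2\xi_{k+1})\otimes2^{k-N}\E_ku .
\]
Let $u\ge0$ and $eu=0$, and multiply by $e$ on both sides. The first
term disappears and the operators $e(\E_ku)e$ are positive. Thus
\eqref{pos} gives iii) with $\kappa=3$.

We obtain $\sigma_t(Sh)\le4t^{-1/2}\|h\|_1$ for positive
$h\in L_1\cap L_2$. By linearity and density (Lemma \ref{density}), the
same holds for all $h\in L_1(\M)$ with a larger absolute constant.
Taking $h=f_N$, we get
\begin{equation}\label{finite}
\sigma_t\Big(\sum_{k=1}^N\xi_k\otimes df_k\Big)
\lesssim t^{-1/2}\sup_k\|f_k\|_1 .
\end{equation}
Lemma \ref{infinite} allows us to take $N=\infty$, and Lemma
\ref{rowcol} completes the proof. \qed

\section{Calder\'on-Zygmund operators}\label{S2}

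We first replace $T$ by a finite matrix. Given $\varepsilon>0$ and a
finite set $I\subset\Z^n$, put $Q_x=\varepsilon(x+[0,1)^n)$ for
$x\in I$. Let $\Pi$ be the map which averages a function over each of
these cubes and sets it to $0$ elsewhere. On step functions,
$S=\Pi T\Pi$ is given by the $\Hs$-valued matrix
\[
a(x,y)=\frac1{|Q_x|}\int_{Q_x}T1_{Q_y},\qquad x,y\in I .
\]
Its norm from $\ell_2(I)$ to $\ell_2(I;\Hs)$ is at most $\|T\|$. With
constants independent of $\varepsilon$ and $I$, we also have
\begin{align}
\|a(x,y)\|&\lesssim|x-y|^{-n}&&\text{if }x\ne y,\label{size}\\
\|a(x,z)-a(x,y)\|&\lesssim|z-y|^\gamma|x-y|^{-n-\gamma}
&&\text{if }0<|z-y|\le\tfrac14|x-y|.\label{smooth}
\end{align}
Indeed, $\|a(x,y)\|\le\|T\|$ gives \eqref{size} when $|x-y|=1$. When
$|x-y|\ge2$, approximating $1_{Q_y}$ in $L_2$ by test functions
supported in $Q_y$ shows that
\[
a(x,y)=\varepsilon^n\int_{[0,1)^n}\int_{[0,1)^n}
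k\big(\varepsilon(x+r),\varepsilon(y+s)\big)\,dr\,ds .
\]
Here $|x+r-y-s|\ge\frac12|x-y|$, so a) and b) give \eqref{size} and
\eqref{smooth}.

\subsection{A domination result}

The algebra $\M$ plays no role in this subsection. Fix $y\in I$ and let
$\Gamma_j=\{x\in I:2^j\le|x-y|<2^{j+1}\}$ for $j\ge0$. For a scalar or
$\Hs$-valued function $h$ on $I$, set
\[
[h]_y=\Big(\sum_{j\ge0}2^{j(n+\gamma)}\|h\|_{\ell_2(\Gamma_j)}^2
\Big)^{\frac12}.
\]
This seminorm ignores $h(y)$, but it is a norm on the functions with
sum $0$. The following is a discrete form of the familiar estimate for
singular integrals on molecules, compare \cite{CW}. It is the only place
where we use \eqref{size} and \eqref{smooth}.

\begin{lemma}\label{weight}
There is $C>0$, independent of $\varepsilon$, $I$ and $y$, such that
$[Sh]_y\le C[h]_y$ for every scalar function $h$ with $\sum_xh(x)=0$.
\end{lemma}

\begin{proof}
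We have $h=\sum_jh_j$, where
$h_j=\sum_{z\in\Gamma_j}h(z)(\delta_z-\delta_y)$. Put
$c_j=\|h\|_{\ell_2(\Gamma_j)}$. Since $\#\Gamma_j\lesssim2^{jn}$, we have
$\|h\|_{\ell_1(\Gamma_j)}\lesssim2^{jn/2}c_j$. If $j\le i-3$, then
\eqref{smooth} gives
\[
\|Sh_j\|_{\ell_2(\Gamma_i)}
\lesssim2^{in/2}\,2^{j\gamma-i(n+\gamma)}\,2^{jn/2}c_j
=2^{(j-i)(\frac n2+\gamma)}c_j .
\]
If $j\ge i-2$, the $\ell_2$ bound for $S$ and \eqref{size} give
\[
\|Sh_j\|_{\ell_2(\Gamma_i)}
\le\|T\|c_j+\|h\|_{\ell_1(\Gamma_j)}\|a(\cdot,y)\|_{\ell_2(\Gamma_i)}
\lesssim2^{(j-i)\frac n2}c_j .
\]
Summing over $j$, we find
\[
2^{i(n+\gamma)/2}\|Sh\|_{\ell_2(\Gamma_i)}
\lesssim\sum_{j\ge0}2^{-\gamma|i-j|/2}\,2^{j(n+\gamma)/2}c_j .
\]
The assertion follows from Young's inequality
$\ell_1*\ell_2\subset\ell_2$.
\end{proof}

We can now build $P$ from $S$, by an iteration in the spirit of Rubio
de Francia's algorithm \cite{RdF}.

\begin{lemma}\label{dominate}
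There is a matrix $P=(p(x,y))_{x,y\in I}$, with nonnegative entries and
column sums less than $1$, such that the entries $b(x,y)$ of $S(id-P)$
satisfy
\[
\|b(x,y)\|\le2C\,p(x,y)\qquad\text{for }x\ne y .
\]
\end{lemma}

\begin{proof}
Fix $y$. The set $X=\{h\in\R^I:\sum_xh(x)=1\}$ is complete for the
metric $[h-h']_y$. For $h\in X$, let $\Phi h$ be the unique element of
$X$ with
\[
\Phi h(x)=-\frac1{2C}\|Sh(x)\|\qquad\text{for }x\ne y .
\]
The difference of two elements of $X$ has sum $0$, so Lemma
\ref{weight} gives
\[
[\Phi h-\Phi h']_y\le\frac1{2C}[S(h-h')]_y\le\frac12[h-h']_y .
\]
Let $h^y$ be the fixed point of $\Phi$. It is nonpositive away from $y$
and has sum $1$, so $h^y(y)\ge1$. Define the $y$-th column of $P$ by
\[
p(\cdot,y)=\delta_y-h^y/h^y(y).
\]
This column is nonnegative and has sum $1-1/h^y(y)<1$. For $x\ne y$,
\[
\|b(x,y)\|=\frac{\|Sh^y(x)\|}{h^y(y)}
=-2C\,\frac{h^y(x)}{h^y(y)}=2C\,p(x,y).\qedhere
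\]
\end{proof}

\subsection{Weak type $(1,1)$ boundedness}

We now prove Theorem B. The $\M$-valued step functions on the cubes
$Q_x$ form the algebra $\N=\ell_\infty(I)\otimes\M$ of Lemma
\ref{obstacle}, with $\varepsilon^n\tau$ in place of $\tau$. Let the
matrix of Lemma \ref{dominate} act by $Pu(x)=\sum_yp(x,y)u(y)$. Its
entries are nonnegative and its largest column sum is less than $1$, so
i) and ii) hold. If $u\ge0$ and $eu=0$, then for each $x\in I$
\[
\big[e\,S(u-Pu)\,e\big](x)=\sum_{y\ne x}b(x,y)\otimes e(x)u(y)e(x).
\]
By \eqref{pos} and Lemma \ref{dominate}, the $L_2$ norm of this sum is
at most
\[
2C\,\Big\|\sum_yp(x,y)\,e(x)u(y)e(x)\Big\|_2
=2C\,\big\|[e(Pu)e](x)\big\|_2 .
\]
Squaring and summing over $x$ gives iii) with $\kappa=2C$.

Let $f\in L_1(\A)\cap L_2(\A)$ be positive. Then $\Pi f\ge0$ and
$\|\Pi f\|_1\le\|f\|_1$. We apply Lemma \ref{obstacle} to $\Pi f$, and
extend projections of $\N$ by $\1$ outside the cubes. This gives, in
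$\A$,
\[
\sigma_t(Tf)\le(\|T\|+2C)\,t^{-1/2}\|f\|_1+\|Tf-\Pi T\Pi f\|_2 .
\]
Take $\varepsilon=2^{-j}$ and $I=\{x\in\Z^n:|x|\le4^j\}$, and let
$j\to\infty$. Then $\Pi\to id$ strongly on Hilbert space valued $L_2$,
so the last term tends to $0$. By Lemma \ref{density}, $T$ extends to
$L_1(\A)$ and satisfies $\sigma_t(Tf)\lesssim t^{-1/2}\|f\|_1$ there.
Lemma \ref{rowcol} completes the proof. \qed

\subsection{Further comments}
\mbox{}

\noindent A. \emph{The scalar case.} For one-dimensional coefficients or
kernels, Lemma \ref{rowcol} can be omitted, because \eqref{measure}
below turns the bound for $\sigma_t$ into a weak type inequality. This
recovers Randrianantoanina's theorem for martingale transforms with
scalar coefficients \cite{R1} and Parcet's theorem for scalar kernels
\cite{P}.

\smallskip

\noindent B. \emph{Kernel regularity.} Lemma \ref{weight} uses the power
decay in b), which is the hypothesis of \cite{MP}. We make no claim
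about the weaker integral conditions treated in \cite{CCP} and, for
convolution kernels, in \cite{HWWX}.

\appendix

\section{Passage to the limit}

We return to an arbitrary semifinite algebra $(\N,\nu)$. Write
$F=eFe+(\1-e)F+eF(\1-e)$. Two applications of \eqref{dist} and
Chebyshev's inequality give
\begin{equation}\label{measure}
\nu\{|F_m|>s\}\le2t+s^{-2}\sigma_t(F)^2\qquad(s,t>0).
\end{equation}
Next, suppose that $t=\sum_{i\ge1}t_i$ and
$\sum_{i\ge1}\sigma_{t_i}(F^i)$ are finite. Then $\sum_iF^i$ converges
in measure in each coordinate, and
\begin{equation}\label{subadd}
\sigma_t\Big(\sum_iF^i\Big)\le\sum_i\sigma_{t_i}(F^i).
\end{equation}
To see this, fix $\eta>0$ and choose $e_i$ with $\nu(\1-e_i)\le t_i$
and $\|e_iF^ie_i\|_2\le\sigma_{t_i}(F^i)+2^{-i}\eta$. For finite sums,
\eqref{subadd} follows by testing with $e=\bigwedge_ie_i$. The finite
case and \eqref{measure} show that the partial sums of the series are
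Cauchy in measure. The same test then applies to the full sum, because
$\sum_ieF^ie$ converges absolutely in $L_2$.

\begin{lemma}\label{density}
Let $T=(T_m):L_2(\N)\to L_2(\N;\ell_2)$ be linear, and assume that
$\sigma_t(Tf)\le Kt^{-1/2}\|f\|_1$ for all $t>0$ and all positive
$f\in L_1\cap L_2$. Then each $T_m$ extends from $L_1\cap L_2$ to a
continuous map $L_1\to L_{1,\infty}$. Moreover,
$\sigma_t(Tf)\lesssim Kt^{-1/2}\|f\|_1$ for all $f\in L_1(\N)$, with an
absolute constant.
\end{lemma}

\begin{proof}
Splitting $f\in L_1\cap L_2$ into four positive parts and using
\eqref{subadd}, we get $\sigma_t(Tf)\le8Kt^{-1/2}\|f\|_1$. Then
\eqref{measure} with $t=K\|f\|_1/s$ gives
$\|T_mf\|_{1,\infty}\lesssim K\|f\|_1$, which provides the extension.
Any $f\in L_1$ is a sum $\sum_{i\ge1}f^i$ with $f^i\in L_1\cap L_2$ and
$\|f^i\|_1\lesssim2^{-i}\|f\|_1$. It remains to apply \eqref{subadd} to
$Tf=\sum_iTf^i$ with $t_i=2^{-i}t$.
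\end{proof}

\begin{lemma}\label{infinite}
In the setting of Theorem A, the sums
$G_N=\sum_{k\le N}\xi_k\otimes df_k$ converge in measure in each
coordinate, and \eqref{finite} also holds for $N=\infty$.
\end{lemma}

\begin{proof}
Normalize so that $\sup_k\|f_k\|_1=1$. We claim that, for each $t>0$,
$\sigma_t(G_{N'}-G_N)\to0$ as $N,N'\to\infty$. Otherwise there are
$t,\eta>0$ and indices $N_1<N_1'<N_2<N_2'<\cdots$ such that the blocks
$F^i=G_{N_i'}-G_{N_i}$ satisfy $\sigma_t(F^i)>\eta$. The blocks involve
disjoint sets of differences. So $(F^1,\dots,F^r)$, listed as a single
sequence, is again a finite transform of $f$ with coefficient vectors
of norm at most $1$. By \eqref{finite},
\[
r\eta^2\le\sum_{i=1}^r\sigma_t(F^i)^2
\le\sigma_t(F^1,\dots,F^r)^2\lesssim t^{-1},
\]
which is false for large $r$.

The claim and \eqref{measure} give convergence in measure. Given $t$,
the claim also provides indices $M_1<M_2<\cdots$ with
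\[
\sigma_{2^{-i-1}t}(G_{M_{i+1}}-G_{M_i})\le2^{-i}t^{-1/2}.
\]
Since $\sigma_{t/2}(G_{M_1})\lesssim t^{-1/2}$, the estimate for the
limit follows from \eqref{subadd}.
\end{proof}

\end{document}
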